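\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A short proof of Vejnar's theorem]{Monotone and measure preserving
homeomorphisms of the Cantor set: a short proof of Vejnar's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the homeomorphism group of the Cantor set, and let $P$ and $L$ be the
stabilizers in $G$ of the order and of the Cantor--Lebesgue measure. Vejnar proved
that $PL$ and $LP$ are distinct dense $G_\delta$ subsets of $G$, that multiplication
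identifies them topologically with $P\times L$ and $L\times P$, and that $G=PLP=LPL$.
We give a short self-contained proof which needs neither Akin's classification of
measures nor a description of the set $PL$. Our example of an element outside $PL$ is
the involution which cuts a binary sequence into the blocks $0$, $10$, $11$ and
exchanges $0$ with $10$. It lies outside $LP$ as well.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be the middle-thirds Cantor set and let $\lambda$ be its Cantor--Lebesgue
measure. Uniform convergence makes $G=\Homeo(E)$ a Polish group. We consider the
subgroup $P$ of increasing homeomorphisms and the subgroup $L$ of homeomorphisms
leaving $\lambda$ invariant.

The factorization $G=LP=PL$ appears as a side result in the work of Glasner and Weiss
on the universal minimal flow of $G$ \cite[Theorem 2.1]{GW}. Recently Vejnar found a
counterexample and proved the following replacement \cite[Theorem 1.1]{Ve}, whose
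first part goes back to \cite{GW}.

\begin{theorem}[Vejnar]\label{thm:main}
The subgroups $P$ and $L$ of $G$ have the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{main1} Both are closed, and $P\cap L=\{\id\}$. Hence the factors $p\in P$
and $l\in L$ are determined by the product $pl$.
\item\label{main2} The sets $PL$ and $LP$ are distinct, both are proper subsets of
$G$, and neither is a subgroup.
\item\label{main3} Multiplication maps $P\times L$ homeomorphically onto $PL$, and
$L\times P$ homeomorphically onto $LP$. Both images are dense $G_\delta$ sets in $G$.
\item\label{main4} $G=PLP=LPL$.
\end{enumerate}
\end{theorem}

The proof in \cite{Ve}, the only one we know of, starts from Akin's classification of
full nonatomic measures on $E$ up to order isomorphism \cite[Theorem 2.10]{Ak}. This
yields a criterion: $g\in PL$ exactly when every dyadic rational in $(0,1)$ equals
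$\lambda(g^{-1}J)$ for some clopen initial segment $J$. The criterion presents $PL$ as
a countable intersection of open sets, each of which is shown to be dense. For part
\ref{main2}, all the values $\lambda(g^{-1}J)$ are computed for a particular
homeomorphism and for its inverse.

The purpose of this note is to prove the whole theorem without the classification, the
criterion, or these computations. We check first that $PL$ is homeomorphic to
$P\times L$. It is then completely metrizable, and so automatically a $G_\delta$ set.
Its density follows by counting cylinders. We deduce \ref{main2} from \ref{main4}, so
that it is enough to find any one element outside $PL$. For this we use a block
substitution $\tau$, and the verification comes down to the fact that $3^n$ is odd.
Since $\tau$ is an involution, we even obtain $PL\cup LP\ne G$.

Several ingredients are taken from earlier work. The idea of leaving $PL$ by omitting
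the value $\frac12$ and the category argument for \ref{main4} are Vejnar's. So is Lemma
\ref{lem:small}, which he records after the proof of the theorem \cite[Section 5]{Ve}
and which we take as the starting point. Lemma \ref{lem:dense} merges the density of
Thompson's group $V$ in $G$ (see \cite[Lemma 7.1]{Ve}) with Birget's factorization of
the elements of $V$ into an order preserving and a length preserving part
\cite[Theorem 3.2]{Bi}. That completely metrizable subspaces are $G_\delta$ sets is
classical \cite[Theorem 3.11]{Ke}. Everything we need from these sources is proved
below. Let us also mention Rosendal's theorem that multiplication is a homeomorphism
whenever a Polish group is the product of two closed subgroups with trivial
intersection (see \cite[Theorem 8]{He}); it does not apply to $PL$, which is not a
group.

Section \ref{sec:prelim} fixes the notation and contains the two lemmas. The involution
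is described in Section \ref{sec:example}, and Theorem \ref{thm:main} is proved in
Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coding}
We regard $E$ as $\{0,1\}^{\N}$ with the lexicographic order. For a word $w$ of length
$|w|=n$, the set $[w]$ of all sequences beginning with $w$ is a \emph{cylinder of level
$n$}. It is a clopen interval of $E$, and $\lambda([w])=2^{-n}$. By compactness, a
clopen set is a union of cylinders of level $n$ for all large $n$. A set $J\subseteq E$
is an \emph{initial segment} if $x\le y\in J$ implies $x\in J$. We use two simple
facts.

\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} Clopen initial segments of equal measure coincide. Indeed, one contains
the other, and their difference is an open null set, hence empty.
\item\label{E2} If $[u_1],\dots,[u_k]$ and $[v_1],\dots,[v_k]$ are two partitions of
$E$, then $u_iy\mapsto v_iy$ ($i\le k$, $y\in E$) is a homeomorphism. It lies in $P$ if
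both partitions are listed from left to right, and in $L$ if $|u_i|=|v_i|$ for all $i$.
\end{enumerate}

\subsection{The groups}
Let $H_n$ be the subgroup of all $g\in G$ which map each cylinder of level $n$ onto
itself. Equivalently, $g$ never changes the first $n$ digits of a sequence. Thus the
groups $H_n$, $n\ge1$, form a neighbourhood base at $\id$.

\begin{lemma}\label{lem:small}
If $p\in P$, $l\in L$ and $pl\in H_n$, then $p\in H_n$ and $l\in H_n$.
\end{lemma}

\begin{proof}
Let $J$ be an initial segment which is a union of cylinders of level $n$. Since
$plJ=J$, the clopen initial segment $p^{-1}J$ equals $lJ$ and so has measure
$\lambda(J)$. By \ref{E1}, $p^{-1}J=J$. Every cylinder of level $n$ is a difference of
two such sets $J$. Hence $p\in H_n$, and then $l=p^{-1}(pl)\in H_n$.
\end{proof}

\begin{lemma}\label{lem:dense}
The set $PL$ is dense in $G$.
\end{lemma}

\begin{proof}
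Given $g\in G$ and $n\ge1$, we find an element of $PL$ in $H_ng$. Let $w$ range over
the words of length $n$. Choose $m$ so that each $g^{-1}[w]$ is a union of cylinders of
level $m$, say $k_w$ of them. Then $k_w\ge1$ and $\sum_wk_w=2^m$. Cut each $[w]$ into
$k_w$ cylinders by $k_w-1$ successive bisections. By \ref{E2}, some $p\in P$ maps the
$2^m$ cylinders of level $m$ onto the $2^m$ resulting pieces.

Now the sets $g^{-1}[w]$ and the sets $p^{-1}[w]$ form two partitions of $E$, and in
both of them the set indexed by $w$ consists of $k_w$ cylinders of level $m$. Permuting
the cylinders of level $m$ as in \ref{E2}, we obtain $l\in L$ with
$lg^{-1}[w]=p^{-1}[w]$ for all $w$. This means that $plg^{-1}\in H_n$.
\end{proof}

\section{An involution which is not in \texorpdfstring{$PL$}{PL}}\label{sec:example}

Call the words $0$, $10$ and $11$ \emph{blocks}, and order them by $0<10<11$. Read from
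the left, every $x\in E$ splits into blocks in exactly one way. Concatenation is
therefore a bijection of $\{0,10,11\}^{\N}$ onto $E$. It preserves the lexicographic
order, and it is continuous, hence a homeomorphism. Let $\tau(x)$ be the result of
applying the substitution
\[
0\mapsto10,\qquad 10\mapsto0,\qquad 11\mapsto11
\]
to every block of $x$. On $\{0,10,11\}^{\N}$ this is a transposition applied in each
coordinate, so $\tau\in G$ and $\tau^{-1}=\tau$.

\begin{proposition}\label{prop:example}
No clopen initial segment $J$ satisfies $\lambda(\tau J)=\frac12$. Consequently,
$\tau\notin PL\cup LP$.
\end{proposition}

\begin{proof}
Choose $n$ so that $J$ is a union of cylinders of level $n$. The cylinders
$[b_1\dots b_n]$, where $b_1,\dots,b_n$ are blocks, partition $E$ and have level at
least $n$. List them from left to right as $C_1,\dots,C_{3^n}$. Then
$J=C_1\cup\dots\cup C_i$ for some $i$ with $0\le i\le 3^n$.

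Give the blocks $0$, $10$, $11$ the weights $\frac14$, $\frac12$, $\frac14$,
respectively. The number $\lambda(\tau C_j)$ is the product of the weights of the $n$
blocks defining $C_j$. Exchanging the blocks $0$ and $11$ preserves the weights and
reverses the list. Hence
\[
\lambda(\tau C_1),\ \lambda(\tau C_2),\ \dots,\ \lambda(\tau C_{3^n})
\]
is a palindrome of positive numbers with sum $1$. Its length is odd, so it has a middle
term, and the terms on each side of the middle add up to less than $\frac12$. Thus
$\lambda(\tau J)<\frac12$ if $J$ misses the middle cylinder, and
$\lambda(\tau J)>\frac12$ if $J$ contains it.

Suppose that $\tau=pl$ with $p\in P$ and $l\in L$. Then $J=p[0]$ is a clopen initial
segment and $\tau J=\tau^{-1}J=l^{-1}[0]$ has measure $\frac12$, a contradiction. So
$\tau\notin PL$, and also $\tau=\tau^{-1}\notin(PL)^{-1}=LP$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

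Part \ref{main1}. Let $g_k\to g$ in $G$. If all $g_k$ lie in $P$, then the inequalities
$g_k(x)\le g_k(y)$, $x\le y$, pass to the limit, so $g\in P$. If all $g_k$ lie in $L$
and $A$ is clopen, then $g_kA=gA$ for large $k$, because $g^{-1}g_k$ eventually lies in
any given $H_n$. Thus $\lambda(gA)=\lambda(A)$, and $g\in L$ since a Borel probability
measure on $E$ is determined by its values on clopen sets.

If $g\in P\cap L$, then Lemma \ref{lem:small}, applied to $gg^{-1}=\id$, gives
$g\in\bigcap_nH_n=\{\id\}$. Finally, $p_1l_1=p_2l_2$ with $p_i\in P$ and $l_i\in L$
implies $p_2^{-1}p_1=l_2l_1^{-1}\in P\cap L$, so $p_1=p_2$ and $l_1=l_2$.

\smallskip
Part \ref{main3}. Inversion reduces the claims about $LP$ to those about $PL$. By
\ref{main1}, multiplication is a continuous bijection $P\times L\to PL$. If
$p_kl_k\to pl$, where $p_k,p\in P$ and $l_k,l\in L$, then
\[
(p^{-1}p_k)(l_kl^{-1})\to\id .
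\]
By Lemma \ref{lem:small} both factors tend to $\id$, that is, $p_k\to p$ and
$l_k\to l$. So the bijection is a homeomorphism.

The set $PL$ is dense by Lemma \ref{lem:dense}. As $P\times L$ is closed in the Polish
space $G\times G$, the topology of $PL$ is given by a complete metric $d$, and the
usual argument shows that $PL$ is a $G_\delta$ set. Namely, let $O_k$ be the union of
all open sets $U\subseteq G$ such that $U\cap PL$ has $d$-diameter at most $1/k$. Then
$O_k$ is open and contains $PL$. If $g\in\bigcap_kO_k$, take a sequence in $PL$
converging to $g$. For every $k$ it eventually stays in one of the sets $U$ forming
$O_k$, so it is $d$-Cauchy, and its limit $g$ belongs to $PL$. Hence
$PL=\bigcap_kO_k$.

\smallskip
Part \ref{main4}. Let $D$ be either $PL$ or $LP$, and let $g\in G$. By \ref{main3} and
Baire's theorem, the dense $G_\delta$ sets $gD$ and $D$ meet, so $g\in DD^{-1}$. The
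set $DD^{-1}$ equals $PLP$ in the first case and $LPL$ in the second.

\smallskip
Part \ref{main2}. By Proposition \ref{prop:example}, $PL$ and $LP$ are proper subsets
of $G$. If they were equal, \ref{main4} would give
\[
G=P(LP)=P(PL)=PL,
\]
a contradiction. Since inversion interchanges these two distinct sets, neither of them
is a subgroup. \qed

\end{document}
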